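\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mult}{\circledast}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\Nm}{Nm}
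\DeclareMathOperator{\tr}{tr}

\title[Geometric progressions in syndetic sets]{Geometric progressions in additively syndetic subsets of $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beiglb\"ock, Bergelson, Hindman, and Strauss asked whether every syndetic set of positive integers contains arbitrarily long geometric progressions. We study this question for all multiplications without zero divisors on $\Z^d$. We prove that the answer is yes, with ratios that are not units, whenever the associated order has infinitely many units. This covers the ring of integers of every number field other than $\Q$ and the imaginary quadratic fields, and every such multiplication on $\Z^d$ when $d\notin\{1,2,4\}$. The norms of the ratios can be taken to be powers of a single prime. For each remaining multiplication, including the usual one on $\Z$, we construct a syndetic set in which the length of a geometric progression is at most a fixed power of the largest prime dividing the norm of its ratio. Thus finitely many primes suffice to build long progressions in every syndetic set if and only if the unit group is infinite. The original question in $\N$ remains open.
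\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

A subset $A$ of an abelian group $M$ is \emph{$k$-syndetic} if there are $f_1,\dots,f_k\in M$ such that, for every $y\in M$, at least one of $y+f_1,\dots,y+f_k$ lies in $A$. It is \emph{syndetic} if it is $k$-syndetic for some $k$. A subset of $\N=\{1,2,\dots\}$ is syndetic if it has bounded gaps. The following is a central problem on the multiplicative structure of additively large sets.

\begin{question}[\cite{BBHS}]\label{q:main}
Does every syndetic subset of $\N$ contain arbitrarily long geometric progressions?
\end{question}

Glasscock, Koutsogiannis, and Richter \cite{GKR} answered this positively for two classes of syndetic sets: return times of a residual set of points in a minimal system, and translates of $\IP_t^*$ sets. (A set is $\IP_t^*$ if it meets every set $\FS(n_1,\dots,n_t)$ of non-empty subset sums of $t$ elements.) Patil \cite{Patil} and Nathanson \cite{Nathanson} studied progressions with two terms. In the other direction, He \cite{He} and McNew \cite{McNew} built progression-free sets whose gaps are small but are not known to be bounded. Dense progression-free sets in quadratic rings and in the Hurwitz quaternions are studied in \cite{Best,Asada}. See also \cite{RT}, where long geometric progressions are found in the shifted primes.

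Bergelson and Glasscock \cite{BGinterplay,BG} examined the passage from additive to multiplicative largeness for all ring structures on $\Z^d$ at once. Following them, we call $\mult$ a \emph{proper multiplication} if $(\Z^d,+,\mult)$ is a ring without zero divisors; it need not be commutative or unital. They showed that additive $\IP_t^*$ sets are multiplicatively very large for every proper multiplication. In particular, these sets contain arbitrarily long geometric progressions. Every $\IP_t^*$ set is syndetic, and Question \ref{q:main} asks whether syndeticity alone is enough. This paper concerns that question in their setting.

A proper multiplication extends to a division algebra $D=(\Q^d,+,\mult)$; see \cite[Section 3]{BG}. We write $xy$ for $x\mult y$ and put
\[
\cO=\{r\in D \mid r\Z^d\subseteq\Z^d\},\qquad \Nm(r)=|\det(x\mapsto rx)|.
\]
The ring $\cO$ is a unital order containing $\Z^d$, and it equals $\Z^d$ when $\mult$ has an identity in $\Z^d$. An element $r\in\cO$ is a unit exactly when $\Nm(r)=1$. A \emph{geometric progression of length $\ell$ and ratio $r$} is a set
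\begin{equation}\label{eq:gp}
\{x,rx,\dots,r^{\ell-1}x\},\qquad x\in\Z^d\setminus\{0\},\quad r\in\cO,\quad \Nm(r)>1.
\end{equation}

It is essential that $r$ is not a unit. If $u$ is a unit, then $\Z^d$ carries a mean that is invariant under translations and under $u$, and Szemer\'edi's theorem finds progressions with ratio a power of $u$ in any syndetic set. This is the mechanism that operates in fields; cf.\ \cite{BM}. If $\Nm(r)>1$, no such mean exists, since $r\Z^d$ would have measure both $1$ and $1/\Nm(r)$. This is the same obstacle that one meets in $\N$.

\subsection{Statement of results}

Call $\mult$ \emph{definite} if $D$ is isomorphic to $\Q$, to an imaginary quadratic field, or to a definite quaternion algebra over $\Q$. Otherwise call it \emph{indefinite}. All proper multiplications on $\Z^d$ are indefinite when $d\notin\{1,2,4\}$. Our first result answers the analogue of Question \ref{q:main} for every indefinite multiplication. We know of no order for which it had been answered before.

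\begin{thmA}
Let $\mult$ be an indefinite proper multiplication on $\Z^d$. Every syndetic set $A\subseteq\Z^d$ contains arbitrarily long geometric progressions. Moreover, there is a prime $p$, depending on $A$, such that the norms of their ratios can all be taken to be powers of $p$.
\end{thmA}

In a number field $K$, with ring of integers $O_K$, one can nearly prescribe the ideal generated by the ratio. Call a prime ideal of $O_K$ \emph{simple} if its ramification index and residue degree over $\Q$ are both $1$. There are infinitely many simple primes.

\begin{thmB}
Let $K$ be a number field that is neither $\Q$ nor imaginary quadratic, and let $A\subseteq O_K$ be $k$-syndetic.
\begin{enumerate}[label=(\Roman*)]
\item For all rational primes $p$ with at most $k-1$ exceptions, every simple prime $\fp$ above $p$ has the following property. For each $\ell\in\N$, the set of $n\in\N$ such that $A$ contains a geometric progression of length $\ell$ whose ratio generates $\fp^n$ is $\IP_t^*$ for some $t$. In particular, it is non-empty.
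\item There is a finite set $\Sigma$ of rational primes with the following property. If $\fp_1,\dots,\fp_s$ are simple primes above distinct rational primes outside $\Sigma$, and $\ell\in\N$, then there are $n\in\N$, generators $r_i$ of $\fp_i^n$, and $x\neq0$ such that
\[
r_1^{e_1}\cdots r_s^{e_s}x\in A\qquad\text{for all } 0\le e_1,\dots,e_s<\ell .
\]
\end{enumerate}
\end{thmB}

The number $k-1$ cannot be lowered; see Section \ref{sec:examples}.

Definite multiplications behave in the opposite way. Write $P(r)$ for the largest prime factor of $\Nm(r)$.

\begin{thmC}
Let $\mult$ be a definite proper multiplication on $\Z^d$. There are a constant $C$ and a $3$-syndetic set $A\subseteq\Z^d$ such that every geometric progression in $A$, of any ratio $r$, has length at most $P(r)^C$.

In particular, there is a set $A\subseteq\N$, containing exactly one of $2m-1$ and $2m$ for each $m\in\N$, in which every geometric progression with integer ratio $r\ge2$ has length at most $P(r)^C$.
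\end{thmC}

The bound does not depend on the exponents in the factorization of $\Nm(r)$. For instance, one bound serves for all of the ratios $2^a3^b$ in $\N$. So if Question \ref{q:main} has a positive answer, the ratios must involve larger and larger primes as the length grows. This excludes any argument that, like the density arguments in \cite{GKR}, draws its ratios from the powers of one integer.

Together, Theorems A and C give an exact dichotomy.

\begin{corD}
For a proper multiplication $\mult$ on $\Z^d$, the following are equivalent:
\begin{enumerate}[label=(\Roman*)]
\item $\mult$ is indefinite;
\item $\cO$ has infinitely many units;
\item for every syndetic set $A\subseteq\Z^d$ there is $B\in\N$ such that $A$ contains arbitrarily long geometric progressions with ratios $r$ satisfying $P(r)\le B$.
\end{enumerate}
\end{corD}

To prove Theorems A and B, we assign a different ratio $r_j$ to each position $y+f_j$. The Chinese remainder theorem makes every $y+f_j$ divisible by a prescribed power of $r_j$, a device already used in \cite{Patil}. The new point is to make the $r_j$ congruent to $1$ modulo high powers of \emph{one another}. The dilations about the points $-f_j$ then commute up to translations that an additive mean cannot detect, and this replaces the missing invariant mean. Such mutual congruences are impossible in $\Z$, but a unit of infinite order supplies them. The last step, from density to progressions, is the usual appeal to Szemer\'edi's theorem, as in \cite{GKR}.

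For Theorem C, Szemer\'edi's theorem forces $A$ to have zero Banach density along every infinite geometric progression, so choosing $A$ independently at random does not work. We choose it greedily. A descent on the size of the ratio shows that the greedy choice is always possible.

Section \ref{sec:orders} contains the algebraic and combinatorial preliminaries, and Section \ref{sec:examples} gives examples. Theorems A and B are proved in Section \ref{sec:positive}, and Theorem C in Section \ref{sec:negative}. In Section \ref{sec:end} we deduce Corollary D and describe what remains open.

\section{Orders, units, and density}\label{sec:orders}

Suppose that $\mult$ is definite. The algebra $D$ has a standard conjugation $x\mapsto\bar x$, which is trivial when $D=\Q$. Put
\[
N(x)=x\bar x,\qquad \tr(x)=x+\bar x,\qquad |x|=N(x)^{1/2}.
\]
Then $|\cdot|$ is a multiplicative Euclidean norm on $D\otimes\R$, we have $\Nm(x)=N(x)^{d/2}$, and
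\begin{equation}\label{eq:polar}
N(x+y)=N(x)+\tr(\bar yx)+N(y).
\end{equation}
Elements of $\cO$ are integral over $\Z$. Hence $N$ and $\tr$ take integer values on $\cO$, and $\cO$ is closed under conjugation. Non-zero elements of $\cO$ satisfy $|x|\ge1$, and non-zero non-units satisfy $|x|\ge\sqrt2$.

\begin{lemma}\label{lem:units}
If $\mult$ is definite, then $\cO$ has finitely many units. If $\mult$ is indefinite, then $D$ contains a number field $K$ such that $O_K$ has infinitely many units, and $\cO$ has infinitely many units.
\end{lemma}

\begin{proof}
In the definite case, the units are points of the lattice $\cO$ on the sphere $|x|=1$.

Suppose that $\mult$ is indefinite. Let $Z$ be the center of $D$ and write $[D:Z]=n^2$. A maximal subfield of $D$ has degree $n[Z:\Q]$ over $\Q$. If this degree is at least $3$, Dirichlet's unit theorem shows that the subfield will serve as $K$. Otherwise $D$ is a real quadratic field, or a quaternion algebra $(a,b)_\Q$ in which we may assume $a>0$. In the latter case $D$ contains the real quadratic field $\Q(\sqrt a)$.

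Finally, $K\cap\cO$ is an order of $K$, so it contains $1+cO_K$ for some $c\in\N$. The units of $O_K$ lying in $1+cO_K$ form a subgroup of finite index, and they are units of $\cO$.
\end{proof}

We use two theorems of Furstenberg and Katznelson.

\begin{theorem}[\cite{FK78}]\label{thm:multi}
Let $s,\ell\in\N$ and $\delta>0$. For all large $L$, every subset of $\{0,\dots,L-1\}^s$ with at least $\delta L^s$ elements contains a set $b+n\{0,\dots,\ell-1\}^s$ with $n\in\N$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 10.3]{FK85}}]\label{thm:ip}
Let $\ell\in\N$ and $\delta>0$. There is $t\in\N$ such that, for all $d_1,\dots,d_t\in\N$ and all $L$ large in terms of these data, every subset of $\{0,\dots,L-1\}$ with at least $\delta L$ elements contains an arithmetic progression of length $\ell$ with difference in $\FS(d_1,\dots,d_t)$.
\end{theorem}

Theorem \ref{thm:ip} is usually stated for sets of upper Banach density greater than $\delta/2$. The finite form follows, because counterexamples for infinitely many $L$, placed far apart, would form an infinite counterexample.

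\section{Examples}\label{sec:examples}

Let $c$ be an integer that is not a square. The multiplication that $\Z[\sqrt c]$ induces on $\Z^2$ is indefinite when $c>0$ and definite when $c<0$. Taking norms in Theorem A gives a statement about ordinary integers. For example, if $A\subseteq\Z^2$ is syndetic, then
\[
\{\,|a^2-2b^2| \mid (a,b)\in A\}
\]
contains arbitrarily long geometric progressions whose ratios are powers of one prime. Theorem C applies to $\Z[i]$ and to the Lipschitz and Hurwitz quaternions.

For multiplications without an identity, the ratio in \eqref{eq:gp} has to be taken from $\cO$ rather than from $\Z^d$. Indeed, if $x\mult y=2xy$ on $\Z$, then the odd integers contain no product at all.

To see that the first part of Theorem B is sharp, choose simple primes $\fp_1,\dots,\fp_{k-1}$ above distinct rational primes, each at least $k$. Each $\fp_i$ contains at most one of $y,y+1,\dots,y+k-1$. Hence the complement of $\fp_1\cup\dots\cup\fp_{k-1}$ is $k$-syndetic. It contains no element $rx$ with $r\in\fp_i$.

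\section{Proof of Theorems A and B}\label{sec:positive}

The combinatorial part of the argument works over any commutative ring. For $e=(e_a)_{a\in I}$ we write $r^e=\prod_{a\in I}r_a^{e_a}$.

\begin{lemma}\label{lem:core}
Let $R$ be a commutative unital ring, $M$ an infinite $R$-module, and $L\in\N$. Let $I=I_1\cup\dots\cup I_k$ be a partition of a finite set. Suppose that $r_a\in R$, $a\in I$, act injectively on $M$ and satisfy
\begin{equation}\label{eq:mutual}
r_a-1\in r_b^LR\qquad\text{whenever } a\neq b.
\end{equation}
If $A\subseteq M$ is $k$-syndetic, then there are $j$ and a non-zero $x\in M$ such that $r^ex\in A$ for at least a proportion $1/k$ of the vectors $e\in\{0,\dots,L-1\}^{I_j}$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k$ witness that $A$ is $k$-syndetic. For $a\in I_j$ put $f(a)=f_j$, and define $T_a:M\to M$ by
\[
T_a(y)+f(a)=r_a\big(y+f(a)\big).
\]
Given $e\in\{0,\dots,L-1\}^I$, say that a composition of these maps has \emph{type $e$} if each $T_a$ occurs in it exactly $e_a$ times. Such a composition $\Phi$ has the form $y\mapsto r^ey+\text{constant}$. We claim that
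\begin{equation}\label{eq:image}
\Phi(y)+f(a)\in r_a^{e_a}M\qquad\text{for all } y\in M,\ a\in I.
\end{equation}
Indeed, $T_a$ multiplies $y+f(a)$ by $r_a$. For $b\ne a$, the map $T_b$ does not change $y$ modulo $r_a^LM$, because $T_b(y)-y=(r_b-1)(y+f(b))$. The claim follows by induction on the number of factors.

Let $\Phi$ and $\Phi'$ both have type $e$. By \eqref{eq:image}, the constant $\Phi-\Phi'$ lies in $\bigcap_a r_a^{e_a}M$. This intersection equals $r^eM$, since \eqref{eq:mutual} makes the ideals $r_aR$ pairwise comaximal. So there is $z\in M$ with $\Phi(y)=\Phi'(y+z)$ for all $y$.

Fix a translation invariant, finitely additive probability measure $\lambda$ defined on all subsets of $M$. By the last paragraph,
\[
\lambda_e(E)=\lambda(\Phi^{-1}E)
\]
depends only on the type $e$ of $\Phi$. The sets $A-f_j$ cover $M$, so $\sum_j\lambda_e(A-f_j)\ge1$ for every $e$. Hence there is $j$ for which the average of $\lambda_e(A-f_j)$ over $e$ is at least $1/k$. Write $e=e'+e''$, where $e''$ is supported on $I_j$ and $e'$ on its complement. We may fix $e'$ so that the average over $e''$ is still at least $1/k$.

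Let $\Phi$ have type $e'$, and put $x(y)=\Phi(y)+f_j$. To compute $\lambda_{e'+e''}$, apply $\Phi$ first and the maps $T_a$, $a\in I_j$, afterwards. These last maps are all dilations about $-f_j$, so
\[
\lambda_{e'+e''}(A-f_j)=\lambda\big(\{y \mid r^{e''}x(y)\in A\}\big).
\]
Let $\theta(y)$ be the proportion of $e''$ for which $r^{e''}x(y)\in A$. Then $\theta$ takes finitely many values and has mean at least $1/k$. So $\theta\ge1/k$ on a set of positive measure, and this set is infinite. Since $\Phi$ is injective, the set contains some $y$ with $x(y)\neq0$.
\end{proof}

\begin{remark}\label{rem:example}
In $\Z$, the congruences \eqref{eq:mutual} cannot hold for $r_1,r_2>1$, since they would give $r_1>r_2>r_1$. The simplest ring in which they can is $\Z[1/2]$. As $2$ is a primitive root modulo all powers of $3$ and of $5$, there are $a$ and $b$ with $3\cdot2^a\equiv1\pmod{5^L}$ and $5\cdot2^b\equiv1\pmod{3^L}$. The next lemma carries this out in an order.
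\end{remark}

For the rest of this section, $K$ is a number field such that $O_K$ has infinitely many units, $O$ is an order of $K$, and $c=[O_K:O]$. Thus $cO_K\subseteq O$. We say that $r\in O$ \emph{generates} an ideal of $O_K$ if that ideal is $rO_K$. A finite non-empty set of simple primes is \emph{admissible} if its members lie above distinct rational primes, none of which divides $c$.

\begin{lemma}\label{lem:congruences}
Let $\cP$ be admissible. There is $m\in\N$ such that, for every $L\in\N$, there are generators $r_\fp\in O$ of the ideals $\fp^m$, $\fp\in\cP$, with $r_\fp-1\in r_\fq^LO$ whenever $\fp\neq\fq$.
\end{lemma}

\begin{proof}
Let $u\in O_K$ be a unit of infinite order. After passing to a power, we may assume that $u\equiv1$ modulo $c$ and modulo $\fp^2$ for each $\fp\in\cP$. Let $v_\fp\ge2$ be the $\fp$-adic valuation of $u-1$, and let $B\ge\max_\fp v_\fp$.

If $\fp$ lies above $p$, then $O_K/\fp^B\cong\Z/p^B\Z$, and $u$ has order $p^{B-v_\fp}$ in the unit group of this ring. These orders are pairwise coprime. Therefore the subgroup generated by $u$ in
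\[
G_B=\prod_{\fp\in\cP}(O_K/\fp^B)^\times
\]
has index $m_0=\prod_{\fp\in\cP}(p-1)p^{v_\fp-1}$. The point is that $m_0$ does not depend on $B$.

Since the class group and $(O_K/cO_K)^\times$ are finite, there is $h\in\N$ such that each $\fp^h$ has a generator $\pi_\fp\equiv1\pmod c$. Put $m=hm_0$. Given $L$, take $B\ge\max(mL,\max_\fp v_\fp)$.

Fix $\fp$, and consider the element of $G_B$ whose $\fp$-component is $1$ and whose other components are $\pi_\fp$. Its $m_0$-th power equals $u^{-t}$ for some $t\in\Z$. Set $r_\fp=\pi_\fp^{m_0}u^t$. This element generates $\fp^m$. It is congruent to $1$ modulo $c$, so it lies in $O$. For $\fq\neq\fp$ it is also congruent to $1$ modulo $\fq^{mL}$. As $c$ and $\fq$ are coprime,
\[
r_\fp-1\in c\,\fq^{mL}=r_\fq^L\cdot cO_K\subseteq r_\fq^LO.\qedhere
\]
\end{proof}

Now let $M$ be a non-zero torsion-free $O$-module, and let $A\subseteq M$ be $k$-syndetic.

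\begin{definition}
An admissible set $\cP$ is \emph{good} if there is $m\in\N$ such that the following holds for infinitely many $L$. There are generators $r_\fp\in O$ of $\fp^m$, $\fp\in\cP$, and a non-zero $x\in M$ such that $r^ex\in A$ for at least a proportion $1/k$ of the vectors $e\in\{0,\dots,L-1\}^{\cP}$.
\end{definition}

The generators are allowed to depend on $L$, but the ideals that they generate are not.

\begin{proposition}\label{prop:good}
If $k$ admissible sets lie above pairwise disjoint sets of rational primes, then one of them is good.
\end{proposition}

\begin{proof}
Their union is admissible. Let $m$ be given by Lemma \ref{lem:congruences} for this union. For each $L$, apply Lemma \ref{lem:core} to the generators that Lemma \ref{lem:congruences} provides, with the given sets as the $I_j$. Some index $j$ occurs for infinitely many $L$.
\end{proof}

\begin{theorem}\label{thm:module}
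Both conclusions of Theorem B hold for $A\subseteq M$, with ratios in $O$, provided that only rational primes not dividing $c$ are considered.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:good}, at most $k-1$ rational primes $p\nmid c$ lie below a simple prime $\fp$ for which $\{\fp\}$ is not good. Suppose that $\{\fp\}$ is good, with exponent $m$. Fix $\ell$, and let $t$ be given by Theorem \ref{thm:ip} with $\delta=1/k$. We show that the set of exponents in (I) is $\IP_{tm}^*$.

Let $n_1,\dots,n_{tm}\in\N$, and split them into $t$ blocks of $m$ terms. The $i$-th block has a non-empty subset whose sum is a multiple of $m$, say $md_i$. Take $L$ large, with $r=r_\fp$ and $x$ as in the definition of a good set. By Theorem \ref{thm:ip}, the set $\{0\le e<L\mid r^ex\in A\}$ contains $b,b+n,\dots,b+(\ell-1)n$ for some $n\in\FS(d_1,\dots,d_t)$. So $A$ contains the progression of length $\ell$ with first term $r^bx$ and ratio $r^n$. This ratio generates $\fp^{mn}$, and $mn\in\FS(n_1,\dots,n_{tm})$. This proves (I).

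For (II), take a maximal family of admissible sets that are not good and that lie above pairwise disjoint sets of rational primes. By Proposition \ref{prop:good} it has at most $k-1$ members. Let $\Sigma$ be the set of rational primes below them. By maximality, every admissible set $\{\fp_1,\dots,\fp_s\}$ that avoids $\Sigma$ is good. For a suitable large $L$, Theorem \ref{thm:multi} gives $b$ and $n$ such that $r^{b+ne}x\in A$ for all $e\in\{0,\dots,\ell-1\}^s$. Replace $x$ by $r^bx$ and each generator by its $n$-th power.
\end{proof}

Theorem B is the case $M=O=O_K$ of Theorem \ref{thm:module}.

\begin{proof}[Proof of Theorem A]
Let $K\subseteq D$ be given by Lemma \ref{lem:units}, and put $O=K\cap\cO$. Left multiplication makes $\Z^d$ a torsion-free $O$-module. By Theorem \ref{thm:module}, there is a simple prime $\fp$, above some $p$, such that $A$ contains arbitrarily long progressions whose ratios $r\in O$ generate ideals $\fp^n$ with $n\ge1$. For such a ratio, $\Nm(r)=p^{nd/[K:\Q]}$.
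\end{proof}

\section{Proof of Theorem C}\label{sec:negative}

Throughout this section $\mult$ is definite, so $d\le4$. Constants implied by $O(\cdot)$ depend only on $\mult$. If $r\in\cO$ has $\rho=|r|>1$, then $\rho\ge\sqrt2$, so any such constant is at most $\rho^{O(1)}$. We use this without comment.

The first lemma says that one large integer can rarely divide the norms of small perturbations of the terms of a geometric progression. It is here that definiteness is used, and it is the opposite of the situation created in Lemma \ref{lem:congruences}.

\begin{lemma}\label{lem:sparse}
There is $\kappa\in\N$, depending only on $\mult$, with the following property. Let $r,y\in\cO$ with $\rho=|r|>1$. Let $T,M\in\N$, put $W=TM^5$, and let $Q>\rho^{\kappa W}$ be an integer. Suppose that $I\subseteq\{0,\dots,W-1\}$ and that for each $i\in I$ there are non-zero $\alpha_i,\beta_i\in\cO$ with
\[
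|\alpha_i|,|\beta_i|\le\rho^T\qquad\text{and}\qquad Q\mid N(\alpha_ir^iy+\beta_i).
\]
Then $|I|\le\kappa W/M$.
\end{lemma}

\begin{proof}
Let $C_0\in\N$ be a large constant. Call $i_1<\dots<i_n$ an \emph{$n$-pattern} if
\[
i_{a+1}-i_a>C_0(T+i_n-i_{a+1})\qquad\text{for all } a<n.
\]
We first show that $I$ contains no $6$-pattern.

Fix a basis that identifies $\Z\times\cO$ with $\Z^{d+1}$. For $i\in I$ put
\[
v_i=\big(N(\alpha_ir^i),\ \bar\beta_i\alpha_ir^i\big)\in\Z\times\cO .
\]
By \eqref{eq:polar},
\begin{equation}\label{eq:linear}
N(\alpha_ir^iy+\beta_i)=\Lambda(v_i)+N(\beta_i),
\end{equation}
where $\Lambda(n,w)=nN(y)+\tr(wy)$ is a linear form that does not depend on $i$.

Suppose that $i_1<\dots<i_6$ is a pattern in $I$. The six vectors $v_{i_a}$ are non-zero, and they are linearly dependent because $d+1\le5$. So there is $a\le5$ such that $v_{i_{a+1}},\dots,v_{i_6}$ are independent and
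\[
v_{i_a}=\sum_{b>a}\lambda_bv_{i_b},\qquad\lambda_b\in\Q.
\]
To bound the coefficients, apply the invertible linear map
\[
(n,w)\mapsto\big(nN(r)^{-i_{a+1}},\ wr^{-i_{a+1}}\big).
\]
It sends the $v_{i_b}$, $b>a$, to independent \emph{integer} vectors with coordinates at most $\rho^{O(T+i_6-i_{a+1})}$ in absolute value. It sends $v_{i_a}$ to a vector with coordinates at most $\rho^{O(T)-(i_{a+1}-i_a)}$ in absolute value. A non-zero minor of integer vectors has absolute value at least $1$, so Cramer's rule gives
\[
|\lambda_b|\le\rho^{O(T+i_6-i_{a+1})-(i_{a+1}-i_a)}.
\]
If $C_0$ is large enough, it follows that $\sum_{b>a}|\lambda_b|N(\beta_{i_b})<1$. Since $1\le N(\beta_{i_a})\le\rho^{2T}$, the number
\[
E=N(\beta_{i_a})-\sum_{b>a}\lambda_bN(\beta_{i_b})
\]
satisfies $0<E<\rho^{2T}+1$.

Let $\Delta$ be a non-zero maximal minor of the original vectors $v_{i_b}$, $b>a$. Then $|\Delta|\le\rho^{O(W)}$, and $\Delta$ and all the $\Delta\lambda_b$ are integers. By \eqref{eq:linear},
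\[
\Delta E=\Delta N(\alpha_{i_a}r^{i_a}y+\beta_{i_a})-\sum_{b>a}\Delta\lambda_bN(\alpha_{i_b}r^{i_b}y+\beta_{i_b}).
\]
So $\Delta E$ is a non-zero multiple of $Q$ with $|\Delta E|\le\rho^{O(W)}$. This is impossible if $\kappa$ is large enough.

It remains to count. We show by induction on $n$ that if a subset $J$ of an interval of $TM^{n-1}$ consecutive integers contains no $n$-pattern, then
\[
|J|\le(n-1)(2C_0+1)TM^{n-2}.
\]
For $n=1$ the set $J$ is empty. For $n\ge2$, assume that $J$ is non-empty, and cut the interval into $M$ pieces of length $W'=TM^{n-2}$. The piece containing $\min J$ and the next $2C_0$ pieces contain at most $(2C_0+1)W'$ elements. All elements of a later piece exceed $\min J$ by more than $2C_0W'$, and $2C_0W'\ge C_0(T+W')$. So an $(n-1)$-pattern of $J$ in such a piece would form an $n$-pattern together with $\min J$. By the induction hypothesis, the later pieces contain at most $(n-2)(2C_0+1)W'$ elements of $J$ in total. This completes the induction.

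Taking $n=6$ gives $|I|\le5(2C_0+1)W/M$. Enlarge $\kappa$ if necessary.
\end{proof}

Let $f$ be the first standard basis vector of $\Z^d$. Partition $\Z^d$ into the \emph{pairs} $\{y,y+f\}$, where $y$ has odd first coordinate. Choose $\ell_0\in\N$ with $4^{\ell_0}\ge1+|f|$, and for $j\ge1$ put
\begin{equation}\label{eq:parameters}
n_j=2^{2^j},\qquad M_j=2^{j+1}\kappa n_j,\qquad \ell_j=4\ell_{j-1}M_j^5,\qquad h_j=\kappa n_j\ell_j .
\end{equation}

\begin{definition}
A \emph{chain of level $j\ge1$} is a geometric progression
\[
\{y_0,ry_0,\dots,r^{\ell_j-1}y_0\}\subseteq\Z^d\qquad\text{with } P(r)\le n_j\text{ and } y_0\in r^{h_j}\cO.
\]
\end{definition}

The norm $N(w)$ of every element $w$ of such a chain is divisible by $N(r)^{h_j}$. We will choose one element from each pair so that the resulting set contains no chain.

Fix a finite non-empty union $S$ of pairs. Call $w\in S$ \emph{$j$-free} if it lies on no chain of level at most $j$ that is contained in $S$. Every element of $S$ is $0$-free.

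We move around $S$ using \emph{affine maps} of $D$, by which we mean maps
\[
g(t)=\frac{\alpha t+\beta}{\gamma},\qquad \alpha,\beta\in\cO,\quad\alpha\neq0,\quad\gamma\in\N.
\]
Say that $g$ has \emph{size at most $H$} if it has such an expression with $|\alpha|+|\beta|\le H$ and $\gamma\le H$. The identity
\[
g(g'(t))=\frac{\alpha\alpha't+\alpha\beta'+\gamma'\beta}{\gamma\gamma'}
\]
shows that a composition of maps of sizes at most $H$ and $H'$ has size at most $HH'$. For non-zero $r\in\cO$ and $i\in\Z$, the map $t\mapsto r^it$ has size at most $|r|^{2|i|}$, because $r^{-1}=\bar r/N(r)$.

\begin{lemma}\label{lem:descent}
Suppose that $y$ lies on a chain of level $j$ and ratio $r$ that is contained in $S$. For every $z\in D$ there is an affine map $g$ of size at most $|r|^{6\ell_j}$ such that $g(y)$ is a $j$-free element of $S$ and $g(z)\neq0$.
\end{lemma}

\begin{proof}
We use induction on $N(r)$, treating all $j$, $y$, and $z$ at once. Put $\rho=|r|$. Write the chain as $y_i=r^iy_0$, $0\le i<\ell_j$, with $y=y_{i^*}$.

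Call a chain contained in $S$ \emph{heavy} if its ratio $r'$ has $|r'|>\rho^{1/2}$, and \emph{light} otherwise. The induction hypothesis applies to light chains. For a light chain of level $s$ it gives a map of size at most $\rho^{3\ell_s}$.

For each index $i$ we try to construct affine maps $g_{i,0},\dots,g_{i,j-1}$ such that
\begin{equation}\label{eq:invariant}
\begin{gathered}
g_{i,s}(y_i)\text{ is an $s$-free element of }S,\\
g_{i,s}(0)\neq0,\qquad g_{i,s}\text{ has size at most }\rho^{4\ell_s}.
\end{gathered}
\end{equation}
Let $g_{i,0}(t)=t\pm f$ be the translation that takes $y_i$ to the other element of its pair. It satisfies \eqref{eq:invariant} by the choice of $\ell_0$.

Suppose that $1\le s\le j$ and that $g_{i,s-1}$ has been constructed. Put $w=g_{i,s-1}(y_i)$. If $w$ lies on a heavy chain of level $s$, we say that $i$ is \emph{blocked at stage $s$}, and we stop. If it does not, and $s<j$, we define $g_{i,s}$ as follows.
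\begin{enumerate}[label=(\Roman*)]
\item If $w$ is $s$-free, put $g_{i,s}=g_{i,s-1}$.
\item Otherwise, since $w$ is $(s-1)$-free, it lies on a chain of level $s$ in $S$, and this chain is light. Apply the induction hypothesis to $w$, with $g_{i,s-1}(0)$ in place of $z$, to obtain a map $g$. Put $g_{i,s}=g\circ g_{i,s-1}$. Its size is at most $\rho^{3\ell_s+4\ell_{s-1}}\le\rho^{4\ell_s}$.
\end{enumerate}
In both cases \eqref{eq:invariant} holds.

We claim that at most $2^{-s-1}\ell_j$ indices are blocked at stage $s$. For such an index write $g_{i,s-1}(t)=(\alpha_it+\beta_i)/\gamma_i$. By \eqref{eq:invariant}, we may take $\alpha_i$ and $\beta_i$ non-zero and of absolute value at most $\rho^{4\ell_{s-1}}$. If $r'$ is the ratio of the heavy chain through $w$, then $N(\alpha_iy_i+\beta_i)=\gamma_i^2N(w)$ is divisible by
\[
N(r')^{h_s}>\rho^{\kappa n_s\ell_s}.
\]
The left side is a product of powers of primes $q\le n_s$, so one of these prime powers exceeds $\rho^{\kappa\ell_s}$. Let $Q_q$ be the least power of $q$ that exceeds $\rho^{\kappa\ell_s}$. We have shown that $Q_q\mid N(\alpha_iy_i+\beta_i)$ for some prime $q\le n_s$.

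Cut $\{0,\dots,\ell_j-1\}$ into intervals of length $\ell_s$. For each interval and each $q$, apply Lemma \ref{lem:sparse} with $T=4\ell_{s-1}$, $M=M_s$, $W=\ell_s$, and $Q=Q_q$. The role of $y$ in that lemma is played by the first $y_i$ of the interval. The number of indices blocked at stage $s$ is therefore at most $n_s\kappa\ell_j/M_s=2^{-s-1}\ell_j$, as claimed.

Summing over $s$, we find that more than $\ell_j/2$ indices are never blocked. For each of them put
\[
G_i(t)=g_{i,j-1}(r^{i-i^*}t).
\]
This map has size at most $\rho^{4\ell_{j-1}+2\ell_j}\le\rho^{3\ell_j}$. The point $G_i(y)=g_{i,j-1}(y_i)$ is $(j-1)$-free and lies on no heavy chain of level $j$.

Write $g_{i,j-1}(t)=(\alpha_it+\beta_i)/\gamma_i$ as above. If $G_i(z)=0$, then $\alpha_ir^{i-i^*}z=-\beta_i$, and so
\[
\rho^{-4\ell_{j-1}}\le\rho^{i-i^*}|z|\le\rho^{4\ell_{j-1}}.
\]
This holds for at most $8\ell_{j-1}+1\le\ell_j/2$ indices. Hence there is an unblocked $i$ with $G_i(z)\neq0$.

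If $G_i(y)$ is $j$-free, then $G_i$ is the required map. Otherwise $G_i(y)$ lies on a light chain of level $j$. Apply the induction hypothesis to $G_i(y)$, with $G_i(z)$ in place of $z$, and compose the resulting map with $G_i$. The composition has size at most $\rho^{3\ell_j+3\ell_j}$ and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem C]
Every finite non-empty union $S$ of pairs has an element that lies on no chain contained in $S$. To see this, suppose that $S$ has a $(j-1)$-free element. Either that element is $j$-free, or it lies on a chain of level $j$ in $S$ and Lemma \ref{lem:descent} produces a $j$-free element. So $S$ has a $j$-free element for every $j$. On the other hand, $S$ contains no chain of level $j$ once $\ell_j>|S|$.

It follows by induction on the number of pairs that we can choose one element from each pair in $S$ without choosing all of a chain. Indeed, take an element that lies on no chain contained in $S$, make the choice for the other pairs by induction, and then add this element. Chains are finite sets. So, by compactness, there is a set $A\subseteq\Z^d$ that contains exactly one element of every pair and contains no chain. For every $y$, one of $y-f$, $y$, $y+f$ lies in $A$, so $A$ is $3$-syndetic.

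Let $\{x,rx,\dots,r^{\ell-1}x\}\subseteq A$ be a geometric progression, and let $j\ge1$ be least with $P(r)\le n_j$. Then $n_j\le P(r)^2$. If $\ell\ge h_j+\ell_j$, the $\ell_j$ terms starting from $r^{h_j}x$ form a chain of level $j$, because $x\in\Z^d\subseteq\cO$. Hence $\ell<h_j+\ell_j$.

Finally, $4M_s^5\le n_s^{O(1)}$ and $n_1\cdots n_j<n_j^2$. So \eqref{eq:parameters} gives
\[
h_j+\ell_j\le n_j^{O(1)}\le P(r)^{O(1)}.
\]
For the usual multiplication on $\Z$, the pairs are the sets $\{2m-1,2m\}$, and $A\cap\N$ is the subset of $\N$ described in the theorem.
\end{proof}

\section{Proof of Corollary D and the remaining cases}\label{sec:end}

Conditions (I) and (II) of Corollary D are equivalent by Lemma \ref{lem:units}. Theorem A shows that (I) implies (III). If $\mult$ is definite, then in the set given by Theorem C every progression with $P(r)\le B$ has length at most $B^C$, so (III) fails. This proves the corollary.

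We have not answered Question \ref{q:main} itself, nor its analogue for the other definite multiplications when the ratio is unrestricted. A negative answer would follow if the bound $P(r)^C$ in Theorem C could be replaced by a constant. In our proof, the dependence on $P(r)$ enters only through the pigeonhole principle over the primes $q\le n_s$ in Lemma \ref{lem:descent}. Removing it would require control of configurations in which the neighbors of the terms of a long progression lie on long progressions whose ratios have pairwise coprime norms.

\end{document}
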